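\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\ga}{\mathfrak g_{\mathcal A}}
\newcommand{\Ga}{G_{\mathcal A}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Birkhoff factors from Lax pair equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\u adi\c toiu and Rosenberg that
the Connes-Kreimer Birkhoff factorization solves a Lax pair equation on the
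infinitesimal characters of a Hopf algebra. Both Birkhoff factors are read
off from one solution of the auxiliary linear equation. The Connes-Kreimer
theorem is not used, and comes out as a corollary.
\end{abstract}
\maketitle

\section{Introduction}

Lax pair equations of Adler-Kostant-Symes type are integrated by splitting a
one-parameter subgroup of a Lie group into two factors \cite{rsts,sts}.
Connes and Kreimer \cite{ck} recognized renormalization by minimal
subtraction as a splitting of this kind in the character group of a Hopf
algebra. The main theorem of B\u adi\c toiu and Rosenberg
\cite[Theorem 5.9]{br} joins the two subjects. It states that for an
$\Ad$-covariant map $f$ on infinitesimal characters, the equation
$\frac{dL}{dt}=[L,M]$ with $M=\frac12R(f(L))$ is solved by conjugating $L(0)$
with either Birkhoff factor $g_\pm(t)$ of $\exp(-tX)$, where $X=f(L(0))$. In
this note we give a simpler proof (Theorem~\ref{t:main}). The idea is that if
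$\psi$ solves $\frac{d\psi}{dt}=-M\psi$ and starts at the identity, then the
two factors are given by the one formula
\begin{equation}\label{e:idea}
   g_\pm(t)=\psi(t)\exp(\mp tX/2).
\end{equation}

The proof in \cite{br} adapts the classical argument of \cite{rsts}, whose
shortest form known to us is in \cite[Theorem 3.3]{sts} and
\cite[\S2]{elmm}. That argument differentiates the relation between the two
factors. The computation is brief, but it must be supplied with the factors
and with their differentiability. For Hopf algebras the factors come from the
Connes-Kreimer theorem, which is proved by Bogoliubov's recursion and an
induction with the Rota-Baxter identity \cite{ck,man}, or by a
Baker-Campbell-Hausdorff recursion \cite{egk}. The argument then shows that
the conjugated curve is a solution, and leaves uniqueness aside.

With \eqref{e:idea}, no factorization theorem is needed. The relation
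$g_-^{-1}g_+=\exp(-tX)$, the differentiability of $g_\pm$ and the agreement
of the two conjugates of $L(0)$ are visible from the formula. It remains to
see that $g_-$ is polar and $g_+$ is holomorphic, which takes one derivative.
The only tool is the integration of a linear equation degree by degree, and
the same steps give uniqueness.

Several ingredients are classical. The auxiliary equation for $\psi$ is Lax's
\cite{lax}. For matrices, it is well known that the factors can be recovered
from the flow, by solving one linear equation for each factor
\cite{watkins,chu}; see \cite{elmm} for a Magnus expansion of the factors.
The operators $M\pm\frac12f(L)$ occur in \cite[Remark 3.2]{sts}. A Birkhoff
factor times an exponential is a Baker function, and Sakakibara \cite{sak}
used such functions for the renormalization group. Our contribution is only
to take the symmetric expression \eqref{e:idea} as the \emph{definition} of
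the factors, which lets one short argument replace both the factorization
theorem and its application to the flow.

In \S\ref{s:linear}, we fix notation and solve the linear equation. In
\S\ref{s:main}, we prove Theorem~\ref{t:main}. The remaining sections are not
needed for the proof. In \S\ref{s:local}, we recover the result of \cite{br}
that the flow preserves locality, and in \S\ref{s:example} we check
\eqref{e:idea} on small rooted trees.

\section{The character group and its linear equations}\label{s:linear}

Let $\HH=\bigoplus_{n\geq0}\HH_n$ be a connected graded Hopf algebra over
$\CC$, with product $\mu$, coproduct $\Delta$, counit $\ep$ and antipode $S$.
The algebra $\A$ of formal Laurent series in $\lambda$ is the direct sum of
the subalgebras $\A_+=\CC[[\lambda]]$ and
$\A_-=\lambda^{-1}\CC[\lambda^{-1}]$. Let $P_\pm$ be the two projections and
put $R=P_+-P_-$. These operators act on $\Hom(\HH,\A)$ by composition. We
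write the convolution product of $\Hom(\HH,\A)$ as juxtaposition; its unit is
$\ep$. Setting $(u\otimes v)(x\otimes y)=u(x)v(y)$, we have in
$\Hom(\HH\otimes\HH,\A)$
\begin{equation}\label{e:rules}
  (uv)\circ\mu=(u\circ\mu)(v\circ\mu),\qquad
  (u_1\otimes v_1)(u_2\otimes v_2)=u_1u_2\otimes v_1v_2 .
\end{equation}

\begin{defn}
A {\bf character} is a map $g\in\Hom(\HH,\A)$ with $g(1)=1$ and
$g\circ\mu=g\otimes g$. An {\bf infinitesimal character} is a map
$Z\in\Hom(\HH,\A)$ with $Z\circ\mu=Z\otimes\ep+\ep\otimes Z$; this forces
$Z(1)=0$.
\end{defn}

By \eqref{e:rules}, the characters form a group $\Ga$, with $g^{-1}=g\circ S$,
and the infinitesimal characters form a Lie algebra $\ga$ which is stable
under $\Ad(g)Z=gZg^{-1}$ for $g\in\Ga$. It is also stable under $P_\pm$,
since $\ep$ is scalar valued. As $\A_\pm$ are subalgebras, the sets
$$G_\pm=\{g\in\Ga\ |\ g(\ker\ep)\subset\A_\pm\}$$
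are subgroups, and $G_+\cap G_-=\{\ep\}$. Hence a character $\varphi$ has at
most one {\bf Birkhoff factorization} $\varphi=\varphi_-^{-1}\varphi_+$ with
$\varphi_\pm\in G_\pm$. We do not assume that it has one.

Curves are defined on an interval containing $0$. A curve $u$ in
$\Hom(\HH,\A)$ is called continuous (resp.\ $C^1$) if for every $x\in\HH$ we
can write $u(t)(x)=\sum_{j\geq-N}u_j(t)\lambda^j$ with $N$ independent of $t$
and all $u_j$ continuous (resp.\ $C^1$). We differentiate and integrate
coefficient by coefficient. Each coefficient of a product is a finite sum, so
the Leibniz rule holds.

\begin{lemma}\label{l:linear}
For a continuous curve $Z$ in $\ga$, the equation
$$\dot u=Zu,\qquad u(0)=\ep$$
has exactly one $C^1$ solution in $\Hom(\HH,\A)$. Moreover:
\begin{itemize}
\item[(i)] $u$ in degree $n$ depends only on $Z$ in degrees $\leq n$;
\item[(ii)] $u(t)\in\Ga$;
\item[(iii)] if $Z$ has values in $\A_\pm$, then $u(t)\in G_\pm$.
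\end{itemize}
\end{lemma}

\begin{proof}
For $x\in\HH_n$, $n\geq1$, write
$\Delta x=x\otimes1+1\otimes x+\sum x'\otimes x''$ with $x',x''$ of degrees
strictly between $0$ and $n$. Since $Z(1)=0$, the equation says that $u(1)=1$
and
$$u(x)=\int_0^t\Big(Z(x)+\sum Z(x')u(x'')\Big).$$
This is a recursion on the degree. It gives existence, uniqueness and (i),
and it reduces (iii) to (ii). By \eqref{e:rules}, $u\circ\mu$ and
$u\otimes u$ both solve the equation with coefficient
$Z\circ\mu=Z\otimes\ep+\ep\otimes Z$ on the connected graded Hopf algebra
$\HH\otimes\HH$. Uniqueness makes them equal, which is (ii).
\end{proof}

For constant $Z$, the solution is $\exp(tZ)=\sum_k t^kZ^k/k!$, a finite sum
on each $x\in\HH$.

\section{The Lax pair equation and the main theorem}\label{s:main}

We now solve the Lax pair equation and obtain the Birkhoff factors from its
solution.

\begin{defn}[\cite{suris,br}]
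A map $f:\ga\to\ga$ is {\bf $\Ad$-covariant} if $f\circ\Ad(g)=\Ad(g)\circ f$
for every $g\in\Ga$.
\end{defn}

No regularity is assumed of $f$. By a solution of \eqref{e:lax} below, we
mean a pair of curves $L,M$ in $\ga$, with $L$ of class $C^1$ and $M$
continuous, which satisfy it.

\begin{theorem}\label{t:main}
Take an $\Ad$-covariant map $f$ and an element $L_0\in\ga$ commuting with
$X=f(L_0)$. Then the problem
\begin{equation}\label{e:lax}
   \dot L=[L,M],\qquad M=\tfrac12R(f(L)),\qquad L(0)=L_0
\end{equation}
has exactly one solution, and it exists for all $t$. The character
$\exp(-tX)$ has a Birkhoff factorization $g_-(t)^{-1}g_+(t)$, and
$$L(t)=\Ad(g_+(t))L_0=\Ad(g_-(t))L_0 .$$
\end{theorem}

\begin{proof}
For a continuous curve $M$ in $\ga$, let $\psi=\psi_M$ be the curve in $\Ga$
with $\dot\psi=-M\psi$, $\psi(0)=\ep$. Every $C^1$ curve $L$ satisfies
$$\frac{d}{dt}(\psi^{-1}L\psi)=\psi^{-1}\big(\dot L-[L,M]\big)\psi .$$
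So the first and last conditions in \eqref{e:lax} together say that
$L=\Ad(\psi)L_0$. In that case $f(L)=\Ad(\psi)X$, and the middle condition
becomes
\begin{equation}\label{e:fix}
   M=\tfrac12R\big(\psi_MX\psi_M^{-1}\big).
\end{equation}
The right hand side is again a continuous curve in $\ga$. Because $X(1)=0$,
its values in degree $n$ involve $\psi_M$, and hence $M$, only in degrees
$<n$. Thus \eqref{e:fix} has exactly one solution: the iterates of the right
hand side, starting from $M=0$, stabilize in each degree. This proves
existence and uniqueness.

For this solution, define $g_\pm=\psi\exp(\mp tX/2)$. Then
$g_-^{-1}g_+=\exp(-tX)$, and $\Ad(g_\pm)L_0=\Ad(\psi)L_0=L$ since $X$
commutes with $L_0$. Finally, $R\pm1=\pm2P_\pm$ gives
$$\dot g_\pm=\big(-M\mp\tfrac12\psi X\psi^{-1}\big)g_\pm
           =\mp P_\pm(f(L))\,g_\pm ,$$
so $g_\pm\in G_\pm$ by Lemma~\ref{l:linear}(iii).
\end{proof}

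\begin{corollary}[Connes-Kreimer \cite{ck}]\label{c:ck}
Every $\varphi\in\Ga$ has a unique Birkhoff factorization.
\end{corollary}

\begin{proof}
Put $Z=\log\varphi=\sum_{k\geq1}(-1)^{k-1}(\varphi-\ep)^k/k$. Since
$\varphi\circ\mu$ is the product of the commuting elements
$\varphi\otimes\ep$ and $\ep\otimes\varphi$, we get
$Z\circ\mu=Z\otimes\ep+\ep\otimes Z$. Apply the theorem with $f(L)=L$,
$L_0=-Z$ and $t=1$.
\end{proof}

\begin{remark}
(i) We have kept the hypothesis $[X,L_0]=0$ of \cite{br}, but it always
holds. Covariance gives $\Ad(\exp(sL_0))X=f(L_0)=X$, and we differentiate at
$s=0$. The commutativity of $\HH$ assumed in \cite{br} was not used.

(ii) The continuity of $M$ only specifies the class in which uniqueness is
claimed. For the curve $\Ad(g_\pm(t))L_0$ it is part of the conclusion,
whatever $f$ is. For the maps $f(L)=2\lambda^kL$, $k\in\mathbb Z$, of
\cite[Corollary 5.10]{br}, it holds along every $C^1$ curve $L$.

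(iii) The recursions show that $M$, $\psi$, $L$ and $g_\pm$ are polynomial in
$t$ on each $x\in\HH$. If all curves are taken to be polynomial, the proofs
apply word for word to any unital commutative $\CC$-algebra $\A$ which is a
direct sum of two subalgebras. This covers the version of the theorem for
Rota-Baxter projections stated in \cite[\S2]{bad}.
\end{remark}

\section{The Lax pair flow and locality}\label{s:local}

In this section we apply Lemma~\ref{l:linear} once more, to the dependence of
counterterms on the mass parameter. For $x\in\HH_n$ and $v\in\Hom(\HH,\A)$,
put $Yx=nx$ and $v^s(x)=e^{sn\lambda}v(x)$. The map $v\mapsto v^s$ is an
algebra automorphism preserving $\Ga$ and $\ga$. A character $\varphi$ is
{\bf local} if $(\varphi^s)_-$ is independent of $s$. Manchon \cite{man}
showed that $\tilde R(\varphi)=\varphi^{-1}(\varphi\circ Y)$ defines a
bijection $\tilde R:\Ga\to\ga$. The following criterion is also his
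\cite[Theorem IV.4.1]{man}.

\begin{lemma}\label{l:local}
A character $\varphi$ is local if and only if $B=\lambda\tilde R(\varphi)$ has
values in $\A_+$.
\end{lemma}

\begin{proof}
By uniqueness of the factorization, $(\varphi^s)_-=\varphi_-$ exactly when
$u(s)=(\varphi^s)^{-1}\varphi$ lies in $G_+$. The Laurent coefficients of
$u(s)(x)$ are polynomials in $s$, so it suffices to consider real $s$. From
$\frac{d}{ds}\varphi^s=\varphi^sB^s$ we get $\frac{du}{ds}=-B^su$, with
$u(0)=\ep$. If $B$ has values in $\A_+$, then so does $B^s$, and
$u(s)\in G_+$ by Lemma~\ref{l:linear}(iii). Conversely, if $u(s)\in G_+$ for
all $s$, then $B=-\frac{du}{ds}(0)$ has values in $\A_+$.
\end{proof}

\begin{corollary}[{\cite[Theorem 7.5]{br}}]
If $\varphi$ is local and $L$ solves \eqref{e:lax} with
$L_0=\tilde R(\varphi)$, then each $\tilde R^{-1}(L(t))$ is local.
\end{corollary}

\begin{proof}
All three factors of $\lambda L(t)=g_+(t)(\lambda L_0)g_+(t)^{-1}$ have values
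in $\A_+$, so Lemma~\ref{l:local} applies.
\end{proof}

\section{A worked example}\label{s:example}

Consider the Hopf algebra generated by the rooted trees with one and two
vertices and the branched tree with three vertices. In the normal coordinates
of \cite{chr}, it is $\CC[x,y,z]$ with $x,y$ primitive and
$$\Delta z=z\otimes1+1\otimes z+x\otimes y-y\otimes x .$$
Take $f(L)=2L$, and let $a,b,c$ be the values of $L_0$ on $x,y,z$. Put
$$w=\tfrac12\big(aR(b)-bR(a)\big),\qquad v=tc+2t^2w .$$
The recursion \eqref{e:fix} gives
$$\psi(x)=-tR(a),\quad \psi(y)=-tR(b),\quad L(t)(z)=c+4tw,\quad
  \psi(z)=-R(v).$$
Multiplying $\psi$ on the right by $\exp(\mp tL_0)$ adds $\mp ta$, $\mp tb$,
$\mp v$ to its values on $x,y,z$. Therefore
$$g_\pm(x)=\mp2tP_\pm(a),\qquad g_\pm(y)=\mp2tP_\pm(b),\qquad
  g_\pm(z)=\mp2P_\pm(v),$$
and these values lie in $\A_\pm$, as they should. For the toy model of
\cite[\S8]{br} we have $a=\lambda^{-1}+O(1)$, $b=\pi^2/2+O(\lambda)$ and
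$c=\pi^2/(3\lambda)+O(1)$. The pole part of $L(t)(z)$ is then
$(\pi^2/3+2\pi^2t)\lambda^{-1}$, which matches the value computed there.

\begin{thebibliography}{99}

\bibitem{bad} G.~B\u adi\c toiu, \emph{Completely integrable Lax pair
equations for Connes-Kreimer Hopf algebra of rooted trees}, arXiv:2312.00901.

\bibitem{br} G.~B\u adi\c toiu and S.~Rosenberg, \emph{Feynman diagrams and
Lax pair equations}, arXiv:0905.2271 (our references follow the numbering of
this version). Revised as \emph{Lax pair equations and Connes-Kreimer
renormalization}, Comm. Math. Phys. \textbf{296} (2010), 655--680.

\bibitem{chr} C.~Chryssomalakos, H.~Quevedo, M.~Rosenbaum, and J.~D. Vergara,
\emph{Normal coordinates and primitive elements in the Hopf algebra of
renormalization}, Comm. Math. Phys. \textbf{225} (2002), 465--485.

\bibitem{chu} M.~T. Chu and L.~K. Norris, \emph{Isospectral flows and abstract
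matrix factorizations}, SIAM J. Numer. Anal. \textbf{25} (1988), 1383--1391.

\bibitem{ck} A.~Connes and D.~Kreimer, \emph{Renormalization in quantum field
theory and the Riemann-Hilbert problem I}, Comm. Math. Phys. \textbf{210}
(2000), 249--273.

\bibitem{egk} K.~Ebrahimi-Fard, L.~Guo, and D.~Kreimer, \emph{Integrable
renormalization II: the general case}, arXiv:hep-th/0403118.

\bibitem{elmm} K.~Ebrahimi-Fard, A.~Lundervold, I.~Mencattini, and H.~Z.
Munthe-Kaas, \emph{Post-Lie algebras and isospectral flows}, SIGMA
\textbf{11} (2015), 093.

\bibitem{lax} P.~D. Lax, \emph{Integrals of nonlinear equations of evolution
and solitary waves}, Comm. Pure Appl. Math. \textbf{21} (1968), 467--490.

\bibitem{man} D.~Manchon, \emph{Hopf algebras, from basics to applications to
renormalization}, Comptes-rendus des Rencontres math\'ematiques de Glanon
2001, arXiv:math/0408405.

\bibitem{rsts} A.~G. Reyman and M.~A. Semenov-Tian-Shansky,
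\emph{Group-theoretical methods in the theory of finite-dimensional
integrable systems}, Dynamical Systems VII, Encyclopaedia Math. Sci.,
vol.~16, Springer, Berlin, 1994.

\bibitem{sak} M.~Sakakibara, \emph{On the differential equations of the
characters for the renormalization group}, Mod. Phys. Lett. A \textbf{19}
(2004), 1453; arXiv:math-ph/0401048.

\bibitem{sts} M.~A. Semenov-Tian-Shansky, \emph{Integrable systems and
factorization problems}, Factorization and Integrable Systems (Faro, 2000),
arXiv:nlin/0209057.

\bibitem{suris} Yu.~B. Suris, \emph{The problem of integrable discretization:
Hamiltonian approach}, Progress in Mathematics, vol.~219, Birkh\"auser,
Basel, 2003.

\bibitem{watkins} D.~S. Watkins, \emph{Isospectral flows}, SIAM Review
\textbf{26} (1984), 379--391.

\end{thebibliography}
\end{document}
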